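# A short proof of the asymptotic stability of small cubic–quintic standing waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martel proved that small standing waves of the focusing cubic–quintic Schrödinger equation on the line are asymptotically stable under even perturbations in the energy space. We give a short proof that quotes only local well-posedness and orbital stability. The linear decay theory is replaced by one elementary inequality for compactly supported functions. The Fermi golden rule constant is computed by hand, by duality, without finding the first correction to the internal mode.

## 1. Introduction

The equation
$$
i\psi_t+\psi_{xx}+|\psi|^2\psi+|\psi|^4\psi=0,\qquad x\in\mathbb R, \tag{1}
$$
has the standing waves $e^{i\omega t}\phi_\omega$, $\omega>0$, where
$$
\phi_\omega(x)=\sqrt\omega\,Q_\omega(\sqrt\omega\,x),\qquad Q_\varepsilon(x)=2\Big(1+\sqrt{1+\tfrac{16}3\varepsilon}\,\cosh 2x\Big)^{-1/2}.
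$$

**Theorem** (Martel [M2]). *For every sufficiently small $\omega_0>0$ there is $\delta_0>0$ with the following property. If $\psi_0\in H^1(\mathbb R)$ is even and $\|\psi_0-\phi_{\omega_0}\|_{H^1}<\delta_0$, then there are $\omega_+>0$ and a $C^1$ function $\gamma:[0,\infty)\to\mathbb R$ such that the solution of (1) with $\psi(0)=\psi_0$ satisfies, as $t\to+\infty$,*
$$
\dot\gamma(t)\to\omega_+,\qquad e^{-i\gamma(t)}\psi(t)\to\phi_{\omega_+}\quad\text{uniformly on compact sets.}
$$

The main difficulty is an internal mode of the linearized equation [PKA]. It is damped only nonlinearly, by the Fermi golden rule [S].

### Previous proofs

Martel's proof [M2] constructs and expands the internal mode by the Birman–Schwinger method. It then applies two regularized Darboux transformations to the evolution problem. It proves virial estimates at two scales, one of them for a fourth-order operator, and inverts the transformations by coercivity estimates. The golden rule constant comes from a long computation that is only partly reproduced. Rialland [R] extends this scheme to other near-cubic nonlinearities.

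For pure powers close to $3$, Cuccagna and Maeda [CM1, CM2] replace the second virial estimate by Kato smoothing for a cut-off solution. This is the simplest earlier scheme I know. It uses a refined profile, Jost functions and the Krieger–Schlag theory of the linearized flow, and its golden rule computation fills a separate paper [CM3]. For the generalized BBM equation, Cuccagna, Del Santo and Maeda [CDM] recently obtained smoothing estimates without Jost functions, by resolvent bounds and a Fredholm argument.

### What is new

The theorem is Martel's; the contribution here is the proof. As in [CM1], it combines a virial estimate, a linear estimate for a cut-off solution, and the golden rule. There are four simplifications.

1. **The linear estimate (§4).** After cutting off in space and in time, one needs only an a priori bound for *compactly supported* functions at *real* frequencies. A short compactness argument proves it. No resolvent, limiting absorption principle, dispersive estimate or transformed evolution problem is needed.
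2. **The golden rule (§3).** Two explicit solutions of inhomogeneous equations remove the unknown corrections of the eigenfunctions. Only the integrals $\int\operatorname{sech}^n x\cos x\,dx$ remain, and the whole computation is displayed.
3. **The spectrum (§2).** One integral equation gives the internal mode, its uniqueness, the absence of a threshold resonance, and the radiation mode.
4. **The nonlinear argument (§§5–7).** The linear operator and the orthogonality conditions are frozen, and there is a single large scale. There is no refined profile, no bootstrap, and no normal form for the frequency.

Several ideas are borrowed, and are proved again below. The factorization in Lemma 1 is from [CGNT, M1]. The virial estimate is from [KMM]. The functional in §6.3 follows [KM, M2]. Proving a priori bounds by contradiction is classical in scattering theory [A], and obtaining the limit frequency from conservation of mass is a familiar device (cf. [CM1]).

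### What is quoted

We use two classical facts, which [M2] also quotes.

* **Well-posedness** [C]. Equation (1) is locally well posed in $H^1$. Solutions lie in $C_tH^1\cap C^1_tH^{-1}$, conserve the $L^2$ norm, and stay even if they are initially even.
* **Orbital stability** [O]. For all $\omega_0,\eta>0$, every even $\psi_0$ close enough to $\phi_{\omega_0}$ in $H^1$ gives a global solution with $\sup_t\inf_\gamma\|e^{-i\gamma}\psi(t)-\phi_{\omega_0}\|_{H^1}<\eta$.

Throughout, $\|\cdot\|$ is the $L^2(\mathbb R)$ norm, $\langle u,v\rangle=\operatorname{Re}\int u\bar v$, and a prime denotes $\partial=\partial_x$.

## 2. The linearized operator

Put $\varepsilon=\omega_0$ and replace $\psi$ by $\varepsilon^{-1/2}\psi(t/\varepsilon,x/\sqrt\varepsilon)$. The equation becomes
$$
i\psi_t+\psi''+f(\psi)=0,\qquad f(\psi)=|\psi|^2\psi+\varepsilon|\psi|^4\psi. \tag{2}
$$
Its standing waves have profiles $\varphi_\omega(x)=\sqrt\omega\,Q_{\varepsilon\omega}(\sqrt\omega\,x)$. It suffices to prove the theorem for (2) near $Q:=\varphi_1=Q_\varepsilon$.

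The function $Q$ is defined for small $\varepsilon$ of either sign. All its partial derivatives in $(\varepsilon,x)$ are $O(e^{-|x|})$, and those of $\xi:=Q'/Q$ are bounded. Moreover
$$
\xi^2=1-\tfrac12Q^2-\tfrac\varepsilon3Q^4,\qquad \xi'=-\tfrac12Q^2-\tfrac{2\varepsilon}3Q^4. \tag{3}
$$
Define
$$
L_+=-\partial^2+1-3Q^2-5\varepsilon Q^4,\qquad L_-=-\partial^2+1-Q^2-\varepsilon Q^4,
$$
so that $L_-Q=L_+Q'=0$. For $\tau\in\mathbb R$ and a pair $U=(U_1,U_2)$, set
$$
\mathcal L_\tau U=(L_+U_1-\tau U_2,\ L_-U_2-\tau U_1).
$$
The operator $\mathcal L_\tau$ is formally symmetric.

### 2.1. Reduction to a small potential

Let $S=\partial-\xi$, $S^*=-\partial-\xi$, and
$$
M_+=-\partial^2+1+\tfrac\varepsilon3Q^4,\qquad M_-=-\partial^2+1-\varepsilon Q^4.
$$

**Lemma 1.** *$S^2L_+L_-=M_+M_-S^2$ and $L_-L_+(S^*)^2=(S^*)^2M_-M_+$.*

*Proof.* By (3), $S^*S=L_-$ and $SS^*=M_+$. Write $L_+=-\partial^2+p$ and $M_-=-\partial^2+q$. Expanding gives
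$$
\begin{aligned}
SL_+S^*&=\partial^4-\partial(p+\xi^2-3\xi')\partial+\xi'''-\xi\xi''+p\xi^2-(p\xi)',\\
S^*M_-S&=\partial^4-\partial(q+\xi^2+3\xi')\partial-\xi'''-\xi\xi''+q\xi^2+(q\xi)'.
\end{aligned}
$$
These operators are equal, because (3) gives $p-q=6\xi'$ and $(p+q)\xi=2\xi''+2\xi^3$. Multiplying by $S$ on the left and on the right proves the first identity. The second is its adjoint. ∎

For $\tau>0$, consider the system $M_+W_1=\tau W_2$, $M_-W_2=\tau W_1$. With $W=(Z_1+Z_2,\ Z_1-Z_2)$ it reads
$$
\begin{aligned}
-Z_1''+(1-\tau)Z_1&=\varepsilon h_1,&\qquad h_1&:=\tfrac13Q^4(Z_1-2Z_2),\\
-Z_2''+(1+\tau)Z_2&=\varepsilon h_2,&\qquad h_2&:=\tfrac13Q^4(Z_2-2Z_1).
\end{aligned}\tag{4}
$$
By Lemma 1, a solution of (4) gives a solution of $\mathcal L_\tau U=0$ through
$$
U_1=(S^*)^2W_1,\qquad U_2=\tau^{-1}L_+U_1. \tag{5}
$$
Conversely, a solution of $\mathcal L_\tau U=0$ gives a solution of (4) through
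$$
W_2=S^2U_2,\qquad W_1=\tau^{-1}M_-W_2. \tag{6}
$$
Both maps preserve evenness. They also preserve boundedness and convergence to $0$ at infinity, since the derivatives of a solution are controlled locally by the solution itself.

The map (6) is injective on even solutions. Indeed, $\ker S^2=\operatorname{span}(Q,xQ)$, so $W=0$ makes $U_2$ a multiple of $Q$. Then $\tau U_1=L_-U_2=0$ and $\tau U_2=L_+U_1=0$.

### 2.2. Bounded solutions

**Proposition 2.** *For small $|\varepsilon|$ there are a smooth function $\lambda(\varepsilon)=1+O(\varepsilon^2)$ and real even pairs $V,g$, smooth in $(\varepsilon,x)$ with all partial derivatives $O(e^{|x|/4})$, such that*
$$
\mathcal L_\lambda V=0,\qquad \mathcal L_{2\lambda}\,g=0 .
$$
*At $\varepsilon=0$ we have $V_1=1-Q^2$ and $g_1=Q^2\cos x+2\xi\sin x$. For small $\varepsilon>0$ the following hold.*

*(a) The pair $g$ is bounded. The pair $V$ and its partial derivatives in $(\varepsilon,x)$ are $O(e^{-\varepsilon|x|/2})$, locally uniformly in $\varepsilon>0$.*

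*(b) Let $\tau\ge0$ and let $U$ be a bounded even solution of $\mathcal L_\tau U=0$. If $\tau>1$, assume also that $U\to0$ at infinity. Then $U$ is a multiple of $(0,Q)$ or of $V$.*

*Proof. Step 1: one family of solutions.* For $\tau\ge24/25$ put
$$
J(x)=\frac{\sinh(x\sqrt{1-\tau})}{\sqrt{1-\tau}},\qquad \kappa=\sqrt{1+\tau}.
$$
The function $J$ is real and is entire in $\tau$. It satisfies $|J'|\le e^{|x|/5}$ and $|J|\le|x|e^{|x|/5}$, and differentiation in $\tau$ only adds powers of $|x|$ to these bounds. Consider
$$
Z_1(x)=J'(x)-\varepsilon\int_0^xJ(x-y)h_1(y)\,dy,\qquad Z_2=\frac{\varepsilon}{2\kappa}\,e^{-\kappa|\cdot|}*h_2 \tag{7}
$$
in the space of even continuous pairs with norm $\sup e^{-|x|/4}|Z|$.

Since $Q^4=O(e^{-4|x|})$, the integral operators in (7) have norm $O(|\varepsilon|)$ uniformly in $\tau$, and they depend smoothly on $(\tau,\varepsilon)$. So (7) has a unique solution $Z^\tau$, which is real and smooth in $(\tau,\varepsilon)$. It solves (4). Hence all its partial derivatives in $(\tau,\varepsilon,x)$ are $O(e^{|x|/4})$, and those of $h_1,h_2$ are $O(e^{-3|x|})$, locally uniformly in the parameters.

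Every bounded even solution of (4) satisfies (7) with the term $J'$ replaced by $Z_1(0)J'$. It is therefore a multiple of $Z^\tau$. The component $Z_2^\tau$ is always bounded. If $\tau>1$, so is $Z_1^\tau$, because $J$ and $J'$ are.

*Step 2: the internal mode.* Let $\tau=1-\alpha^2$ with $|\alpha|\le1/5$, and let $Z=Z^\tau$. By (4),
$$
\big(e^{-\alpha x}(Z_1'+\alpha Z_1)\big)'=-\varepsilon e^{-\alpha x}h_1.
$$
Since $Z_1(0)=1$ and $Z_1'(0)=0$, we get for $x\ge0$
$$
Z_1'+\alpha Z_1=(\alpha-\varepsilon d)\,e^{\alpha x}+O(e^{-3x}),\qquad d(\alpha,\varepsilon):=\int_0^\infty e^{-\alpha y}h_1(y)\,dy .
$$
Thus, for $\alpha\ge0$, the solution $Z^\tau$ is bounded if and only if $\alpha=\varepsilon d(\alpha,\varepsilon)$.

The function $d$ is smooth, and $d(0,0)=\frac13\int_0^\infty Q_0^4=\frac89$. For small $|\varepsilon|$ the map $\alpha\mapsto\varepsilon d(\alpha,\varepsilon)$ is a contraction of $[-\frac15,\frac15]$. Its unique fixed point is smooth in $\varepsilon$ and satisfies
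$$
\alpha(\varepsilon)=\tfrac89\varepsilon+O(\varepsilon^2).
$$
Set $\lambda=1-\alpha(\varepsilon)^2$. Let $V$ and $g$ be the images of $Z^\lambda$ and $-Z^{2\lambda}$ under (5).

At $\varepsilon=0$ we have $Z^1=(1,0)$, $Z^2=(\cos x,0)$ and $(S^*)^2=\partial^2+2\xi\partial+1-Q^2$. This gives the stated $V_1$ and $g_1$. In particular $V\ne0$ for small $\varepsilon$.

For small $\varepsilon>0$ we have $\alpha(\varepsilon)>\varepsilon/2$, and the bounded function $Z_1^\lambda$ equals $\frac{\varepsilon}{2\alpha}e^{-\alpha|\cdot|}*h_1$. Together with (7) and $2\lambda>1$, this proves (a).

*Step 3: proof of (b).* For $\tau>0$, let $Z$ correspond to $U$ under the injective map (6).

* If $24/25\le\tau\le1$, Steps 1 and 2 show that $Z=0$ unless $\tau=\lambda$. For $\tau=\lambda$, the space of bounded even solutions $U$ has dimension at most one, and it contains $V$.
* If $0<\tau<24/25$, inverting the left sides of (4) gives $\|Z_j\|_\infty\le25\varepsilon\|h_j\|_\infty$. So $Z=0$.
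* If $\tau>1$ and $Z\to0$, then $Z_1(x)=\varepsilon\int_x^\infty J(x-y)h_1(y)\,dy$. Here $|J(x-y)|\le y$ for $0\le x\le y$. Also $\|Z_2\|_\infty\le\varepsilon\|h_2\|_\infty$. Thus $\|Z\|_\infty\le C\varepsilon\|Z\|_\infty$ with $C$ independent of $\tau$, and $Z=0$.

Finally let $\tau=0$. The even solutions of $L_-U_2=0$ are the multiples of $Q$. The Wronskian of $U_1$ and $Q'$ is constant and vanishes at infinity, so $U_1$ is a multiple of $Q'$. Since $U_1$ is even, it is zero. ∎

### 2.3. Orthogonality

Let $\varepsilon>0$ be small and put $\Lambda=\partial_\omega\varphi_\omega|_{\omega=1}$. Differentiating the equation of $\varphi_\omega$ gives $L_+\Lambda=-Q$. We have
$$
\mu:=\int Q\Lambda=\tfrac12\partial_\omega\big(\sqrt\omega\,\|Q_{\varepsilon\omega}\|^2\big)\big|_{\omega=1}=1+O(\varepsilon)>0,\qquad
\nu:=\int V_1V_2=\frac{\|SV_2\|^2}{\lambda}>0,
$$
the latter because $S^*SV_2=\lambda V_1\neq0$. Define
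$$
\Pi(U)=\Big(\int U_1Q,\ \int U_2\Lambda,\ \int U_1V_2,\ \int U_2V_1\Big).
$$
If $U$ is bounded and $\mathcal L_\tau U=0$, integration by parts shows that the components of $\Pi(U)$ satisfy
$$
\tau\Pi_1=0,\qquad\tau\Pi_2=-\Pi_1,\qquad\tau\Pi_3=\lambda\Pi_4,\qquad\tau\Pi_4=\lambda\Pi_3 .
$$
Therefore
$$
\Pi(V)=(0,0,\nu,\nu),\qquad \Pi(g)=0. \tag{8}
$$

We identify a complex function $u=u_1+iu_2$ with the real pair $(u_1,u_2)$. We write
$$
Lu=L_+u_1+iL_-u_2=-u''+u-Df(Q)u,\qquad (e_1,e_2,e_3,e_4)=(\Lambda,\ iQ,\ V_1,\ iV_2).
$$
By (8) and integration by parts, for $m\in\mathbb R^4$ and $u\in H^1$,
$$
\Pi\Big(\sum m_je_j\Big)=(\mu m_1,\mu m_2,\nu m_3,\nu m_4),\qquad \Pi(iLu)=(0,-\Pi_1,-\lambda\Pi_4,\lambda\Pi_3)(u). \tag{9}
$$

## 3. The Fermi golden rule

The quadratic part of $f(Q+u)$ is $au_1^2+bu_2^2+2ibu_1u_2$, where
$$
a=3Q+10\varepsilon Q^3,\qquad b=Q+2\varepsilon Q^3.
$$
Define
$$
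G=(aV_1^2-bV_2^2,\ 2bV_1V_2),\qquad \Gamma(\varepsilon)=\int G\cdot g .
$$

**Proposition 3.** *We have $\Gamma(\varepsilon)=\dfrac{32\sqrt2\,\pi}{3\cosh(\pi/2)}\,\varepsilon+O(\varepsilon^2)$. In particular $\Gamma>0$ for small $\varepsilon>0$.*

The constant agrees with the one in [M2].

*Proof.* By Proposition 2, the integrand and its $\varepsilon$-derivatives are $O(e^{-|x|/4})$, so $\Gamma$ is smooth. In this proof everything is evaluated at $\varepsilon=0$, where $Q=\sqrt2\operatorname{sech}x$, and a dot denotes $\partial_\varepsilon$.

*Step 1: two explicit solutions.* Put $c_n=Q^n\cos x$, $s_n=Q^n\xi\sin x$ and $\ell=-\partial^2+1$. By (3),
$$
\begin{aligned}
\ell Q^n&=(1-n^2)Q^n+\tfrac{n(n+1)}2Q^{n+2},\\
\ell c_n&=(2-n^2)c_n+\tfrac{n(n+1)}2c_{n+2}+2ns_n,\\
\ell s_n&=(2-n^2)s_n+\tfrac{(n+1)(n+2)}2s_{n+2}-2nc_n+(n+1)c_{n+2}.
\end{aligned}\tag{10}
$$
Also $L_+=\ell-3Q^2$ and $L_-=\ell-Q^2$. From $V_2=L_+V_1$ and $g_2=\frac12L_+g_1$ we get
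$$
V=(1-Q^2,\ 1),\qquad g=(c_2+2s_0,\ 2s_0),\qquad G=(2Q-6Q^3+3Q^5,\ 2Q-2Q^3).
$$
The gradient of $G\cdot g$ with respect to $V$ is $2K$, where
$$
K=Q\,(3V_1g_1+V_2g_2,\ V_1g_2-V_2g_1)=(3c_3-3c_5+8s_1-6s_3,\ -c_3-2s_3).
$$
The key identities are
$$
G=-\mathcal L_2(QV),\qquad K=\mathcal L_1Y\quad\text{with}\quad Y=(3c_1+s_1-c_3,\ c_1-s_1). \tag{11}
$$
They follow from $L_-Q=0$ and these cases of (10):
$$
\begin{gathered}
L_+Q=-2Q^3,\qquad L_+Q^3=-8Q^3+3Q^5,\\
L_+c_1=c_1-2c_3+2s_1,\qquad L_+s_1=s_1-2c_1+2c_3,\qquad L_+c_3=-7c_3+3c_5+6s_3,\\
L_-c_1=c_1+2s_1,\qquad L_-s_1=s_1+2s_3-2c_1+2c_3 .
\end{gathered}
$$

*Step 2: duality.* The pairs $QV$ and $Y$ and their derivatives are $O(e^{-|x|})$. So we may integrate by parts against $g$, $\dot g$ and $\dot V$. First,
$$
\Gamma(0)=-\int QV\cdot\mathcal L_2g=0.
$$
Next let $P=\operatorname{diag}(\dot L_+,\dot L_-)$. Since $\dot\lambda=0$, we have $\mathcal L_1\dot V=-PV$ and $\mathcal L_2\dot g=-Pg$. With $G^\flat=(\dot aV_1^2-\dot bV_2^2,\ 2\dot bV_1V_2)$, the identities (11) give
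$$
\dot\Gamma=\int\big(G^\flat\cdot g+G\cdot\dot g+2K\cdot\dot V\big)=\int\big(G^\flat\cdot g+PV\cdot(Qg-2Y)\big).
$$
The unknown functions $\dot V$ and $\dot g$ have dropped out.

*Step 3: evaluation.* The formula for $Q_\varepsilon$ gives $\dot Q=-\frac43Q+\frac13Q^3$. Hence
$$
\dot a=-4Q+11Q^3,\quad \dot b=-\tfrac43Q+\tfrac73Q^3,\quad \dot L_+=8Q^2-7Q^4,\quad \dot L_-=\tfrac83Q^2-\tfrac53Q^4,
$$
and
$$
\begin{aligned}
G^\flat&=\big(-\tfrac83Q+\tfrac{50}3Q^3-26Q^5+11Q^7,\ \ -\tfrac83Q+\tfrac{22}3Q^3-\tfrac{14}3Q^5\big),\\
PV&=\big(8Q^2-15Q^4+7Q^6,\ \ \tfrac83Q^2-\tfrac53Q^4\big),\\
Qg-2Y&=(3c_3-6c_1,\ \ 4s_1-2c_1).
\end{aligned}
$$
Multiplying out,
$$
\begin{aligned}
G^\flat\cdot g&=-\tfrac83c_3+\tfrac{50}3c_5-26c_7+11c_9-\tfrac{32}3s_1+48s_3-\tfrac{184}3s_5+22s_7,\\
PV\cdot(Qg-2Y)&=-\tfrac{160}3c_3+\tfrac{352}3c_5-87c_7+21c_9+\tfrac{32}3s_3-\tfrac{20}3s_5 .
\end{aligned}
$$
Let $p_n=\int c_n$. Integration by parts gives $\int s_n=-p_n/n$, so
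$$
\dot\Gamma=\tfrac{32}3p_1-\tfrac{680}9p_3+\tfrac{738}5p_5-\tfrac{813}7p_7+32p_9 .
$$
Integrating the second line of (10) gives $p_{n+2}=\frac{2(n^2+1)}{n(n+1)}p_n$. Thus $p_9=\frac{25}{14}p_7$, $p_7=\frac{26}{15}p_5$ and $p_5=\frac53p_3$. It follows that
$$
32p_9-\tfrac{813}7p_7=-59p_7,\qquad \tfrac{738}5p_5-59p_7=\tfrac{136}3p_5=\tfrac{680}9p_3 .
$$
Hence $\dot\Gamma=\frac{32}3p_1$. Finally $p_1=\sqrt2\int\operatorname{sech}x\cos x\,dx=\sqrt2\,\pi/\cosh(\pi/2)$. ∎

## 4. A linear estimate for compactly supported functions

From now on $\varepsilon>0$ is small and **fixed**. Constants in $\lesssim$ and $O(\cdot)$ may depend on $\varepsilon$, but not on the parameters $\tau,A,T,\delta$ below. Put
$$
\rho(x)=e^{-\sigma|x|},\qquad \sigma=\varepsilon/10 .
$$

**Lemma 4.** *For all $\tau\in\mathbb R$ and all even, compactly supported $U\in H^2(\mathbb R;\mathbb C^2)$,*
$$
\|\rho U\|\lesssim\|\mathcal L_\tau U\|_{L^1}+|\Pi(U)| .
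$$

*Proof.* Suppose $y\in H^2$ has compact support and $-y''+k^2y=h$, with $\operatorname{Re}k\ge0$. Then
$$
(y'+ky)(x)=\int_x^\infty e^{k(x-s)}h(s)\,ds,\qquad (y'-ky)(x)=-\int_{-\infty}^xe^{k(s-x)}h(s)\,ds .
$$
Consequently
$$
\|y'\|_\infty+|k|\,\|y\|_\infty\le\|h\|_{L^1},\qquad |y'+ky|(x)\le\int_x^\infty|h| . \tag{12}
$$
When $k^2<0$, this holds for *both* roots $\pm k$. That is the gain from compact support.

Suppose the lemma is false. Then there are $\tau_n$ and $U_n$ with
$$
\|\rho U_n\|=1,\qquad \|\mathcal L_{\tau_n}U_n\|_{L^1}+|\Pi(U_n)|\to0 .
$$
By the symmetry $(\tau,U_1,U_2)\mapsto(-\tau,U_1,-U_2)$ we may assume $\tau_n\ge0$. The functions $y_n^\pm=U_{n,1}\pm U_{n,2}$ satisfy
$$
-(y_n^\pm)''+(1\mp\tau_n)y_n^\pm=h_n^\pm,\qquad |h_n^\pm|\lesssim e^{-2|x|}|U_n|+|\mathcal L_{\tau_n}U_n| .
$$
By Cauchy–Schwarz, $h_n^\pm$ is bounded in $L^1$, and $\int_x^\infty|h_n^\pm|\lesssim e^{-x}+o(1)$ uniformly for $x\ge0$.

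By (12), $U_n'$ is uniformly bounded, so $|U_n|\lesssim1+|x|$. The sequence $\tau_n$ is also bounded, since otherwise (12) would give $\|U_n\|_\infty\to0$ along a subsequence. By Arzelà–Ascoli we may assume that $\tau_n\to\tau$ and $U_n\to U$ locally uniformly. Then $U$ is even and $\mathcal L_\tau U=0$. Dominated convergence gives $\|\rho U\|=1$ and $\Pi(U)=0$.

Let $y=U_1\pm U_2$, and let $k$ be any root of $k^2=1\mp\tau$ with $\operatorname{Re}k\ge0$. It is a limit of roots $k_n$ of $k_n^2=1\mp\tau_n$ with $\operatorname{Re}k_n\ge0$. Passing to the limit in (12), in the sense of distributions, gives
$$
|y'+ky|\lesssim e^{-x}\qquad(x>0).
$$
If $k=0$, then $y$ is bounded. If $k>0$, integration gives $y\to0$. If $k^2<0$, subtracting the relations for $k$ and $-k$ gives $y\to0$.

So $U$ is bounded, and it tends to $0$ unless $\tau=1$. By Proposition 2(b), $U$ is a multiple of $(0,Q)$ or of $V$. By (8) and (9), $\Pi(U)=0$ forces $U=0$. This contradicts $\|\rho U\|=1$. ∎

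**Corollary 5.** *Let $A\ge1$. Let $u\in C([0,T];H^1)\cap C^1([0,T];H^{-1})$ be even and satisfy*
$$
iu_t-Lu=H^{\rm loc}+H,\qquad H^{\rm loc},H\in C([0,T];L^2),
$$
*with $u$, $H^{\rm loc}$ and $H$ supported in $|x|\le2A$. Then*
$$
\int_0^T\|\rho u\|^2\lesssim A\sup_{[0,T]}\|u\|^2+\int_0^T\Big(\|\rho^{-1}H^{\rm loc}\|^2+A\|H\|^2+|\Pi(u)|^2\Big).
$$

*Proof.* Let $\theta(t)=\max(0,\min(1,t,T-t))$. On the whole time axis, $\theta u$ solves the same equation with sources $\theta H^{\rm loc}$ and $\theta H+i\theta_tu$.

Let $\hat u_1,\hat u_2$ be the Fourier transforms in time, with kernel $e^{-i\tau t}$, of the real and imaginary parts of $\theta u$. Let $\hat H^{\rm loc},\hat H$ be the corresponding $\mathbb C^2$-valued transforms of the two sources. For each $\tau$, the pair $U=(\hat u_1,-i\hat u_2)$ is even, compactly supported and in $H^1$. The equation gives
$$
\mathcal L_\tau U=\operatorname{diag}(-1,i)\,(\hat H^{\rm loc}+\hat H).
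$$
In particular $U\in H^2$. By Lemma 4 and Cauchy–Schwarz,
$$
\|\rho U\|^2\lesssim\|\rho^{-1}\hat H^{\rm loc}\|^2+A\|\hat H\|^2+|\Pi(U)|^2 .
$$
Integrate in $\tau$ and apply Plancherel's theorem. The part of $[0,T]$ where $\theta\ne1$ has length at most $2$, and it accounts for the term $A\sup\|u\|^2$. ∎

## 5. Modulation

For $\omega$ near $1$, let $V^\omega(x)$ be the pair $V$ with parameter $\varepsilon\omega$, evaluated at $\sqrt\omega\,x$. By scaling, it is the internal mode of $\varphi_\omega$, with frequency $\lambda_\omega=\omega\lambda(\varepsilon\omega)$. For small $z=z_1+iz_2$ put
$$
\Phi=\Phi(\omega,z)=\varphi_\omega+z_1V_1^\omega+iz_2V_2^\omega .
$$
By Proposition 2(a), $\Phi$ and its partial derivatives are $O(\rho^4)$.

By (9), the Jacobian of
$$
(\omega,\gamma,z_1,z_2)\mapsto\Pi\big(e^{-i\gamma}\psi-\Phi(\omega,z)\big)
$$
at $(1,0,0,0)$ and $\psi=Q$ is $-\operatorname{diag}(\mu,\mu,\nu,\nu)$. Let $\delta>0$ be small. By orbital stability, phase invariance and the implicit function theorem, every even solution that starts close enough to $Q$ can be written for all $t\ge0$ as
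$$
\psi=e^{i\gamma}\big(\Phi(\omega,z)+v\big),\qquad \Pi(v)=0,\qquad |\omega-1|+|z|+\|v\|_{H^1}\le\delta . \tag{13}
$$
The parameters are $C^1$ in $t$, because $\psi\in C^1_tH^{-1}$ and $\Pi$ is continuous on $H^{-1}$. From now on a dot denotes $d/dt$. Define $m\in\mathbb R^4$ by
$$
m_1=\dot\omega,\qquad m_2=\dot\gamma-\omega,\qquad m_3+im_4=\dot z+i\lambda_\omega z .
$$

The equations of $\varphi_\omega$ and $V^\omega$ give
$$
\Phi''-\omega\Phi+f(\Phi)=-\lambda_\omega(z_1V_2^\omega+iz_2V_1^\omega)+R,
$$
where $R=f(\Phi)-f(\varphi_\omega)-Df(\varphi_\omega)(\Phi-\varphi_\omega)$. So (2) becomes
$$
iv_t+v''-\dot\gamma v+f(\Phi+v)-f(\Phi)+R+i\sum m_j\tilde e_j=0, \tag{14}
$$
with $(\tilde e_1,\dots,\tilde e_4)=(\partial_\omega\Phi,\ i\Phi,\ V_1^\omega,\ iV_2^\omega)$. By Taylor's formula, $\tilde e_j=e_j+O(\delta\rho^4)$ and $R=R_0+O(\delta|z|^2\rho^4)$, where
$$
R_0=az_1^2V_1^2+bz_2^2V_2^2+2ibz_1z_2V_1V_2 .
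$$

We use (14) in two forms. The first treats it as a perturbation of the linearization at $Q$:
$$
iv_t-Lv+R_0+i\sum m_je_j=E,\qquad |E|\lesssim(\delta+|m|)|v|+\delta\rho^4(|z|^2+|m|). \tag{15}
$$
Multiply by $i$ and apply $\Pi$. By (9) and (13), the terms $v_t$ and $Lv$ drop out, and we get $|m|\lesssim|z|^2+\delta\|\rho v\|+\delta|m|$. Hence
$$
|m|\lesssim|z|^2+\delta\|\rho v\|\lesssim\delta^2 . \tag{16}
$$

The second form treats (14) as the original equation with a localized source. Since $|f(\Phi+v)-f(\Phi)-f(v)|\lesssim|\Phi||v|$, we have
$$
iv_t+v''-\dot\gamma v+f(v)=F,\qquad \|\rho^{-2}F\|\lesssim\|\rho v\|+|z|^2 . \tag{17}
$$

## 6. Three estimates

Set
$$
A=\delta^{-1/2},\qquad \zeta=e^{-|x|/A},\qquad w=\zeta v,\qquad N(t)=\|w'\|+\|\rho v\|+|z|^2 .
$$
Take $\delta$ so small that $\zeta\ge\rho^{1/4}$. From $|v'|\le\zeta^{-1}|w'|+|v|/A$ we get $\|\rho v'\|\lesssim N$, and hence $|v(0)|\lesssim N$. Integrating $w'$ from $0$ then gives $|v(x)|\lesssim\zeta^{-1}(1+|x|)^{1/2}N$. With $\Omega=[-2A,2A]$, it follows that
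$$
|v(0)|+\|\rho^{1/2}v\|+\|\rho v'\|+\|v'\|_{L^2(\Omega)}+A^{-1}\|v\|_{L^2(\Omega)}\lesssim N . \tag{18}
$$
We shall prove, for all $T>0$,
$$
\int_0^TN^2\lesssim\delta+\int_0^T\big(\|\rho v\|^2+|z|^4\big), \tag{I}
$$
$$
\int_0^T\|\rho v\|^2\lesssim\delta+\int_0^T\big(|z|^4+A^{-1}N^2\big), \tag{II}
$$
$$
\int_0^T|z|^4\lesssim\delta+A^{-1/2}\int_0^TN^2 . \tag{III}
$$

### 6.1. The virial estimate (I)

Let $\Theta(x)=\int_0^x\zeta^2$ and $I=\operatorname{Im}\int\Theta\,\bar v\,v'$. Then $|\Theta|\le\min(|x|,A)$ and $|I|\le A\delta^2\le\delta$. For smooth $v$, integration by parts gives
$$
\dot I=2\int\zeta^2|v'|^2+\int\zeta\zeta'\,(|v|^2)'+\langle iv_t+v'',\ 2\Theta v'+\zeta^2v\rangle .
$$
The distribution $(\zeta\zeta')'-2(\zeta')^2$ is $-2/A$ times the Dirac mass at $0$. So the first two terms add up to $2\|w'\|^2-\frac2A|v(0)|^2$. The identity extends to our $v$ by mollification in $x$, because $v\in C_tH^1$ and $iv_t+v''\in C_tL^2$.

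Now insert (17). The term $\dot\gamma v$ contributes zero, and we obtain
$$
\dot I=2\|w'\|^2-\frac2A|v(0)|^2-\int\zeta^2\Big(\frac12|v|^4+\frac{2\varepsilon}3|v|^6\Big)+\langle F,\ 2\Theta v'+\zeta^2v\rangle . \tag{19}
$$
To bound the nonlinear term, write $\zeta^2|v|^4=e^{2|x|/A}|w|^4$ and integrate by parts on each half-line. The boundary terms at $0$ have a favourable sign, so
$$
\frac2A\int\zeta^2|v|^4\le4\int\zeta^{-2}|w|^3|w'|\le4\|v\|_\infty\Big(\int\zeta^2|v|^4\Big)^{1/2}\|w'\| .
$$
Thus $\int\zeta^2|v|^4\lesssim A^2\delta^2\|w'\|^2=\delta\|w'\|^2$.

With (18), this shows that the second and third terms of (19) are $O(N^2/A)$. By (17), (18) and $|\Theta|\lesssim\rho^{-1}$, the last term is $O\big((\|\rho v\|+|z|^2)N\big)$. For small $\delta$ we conclude that
$$
\dot I\ge\|w'\|^2-C\big(\|\rho v\|^2+|z|^4\big).
$$
Integration gives (I).

### 6.2. The local estimate (II)

Fix a smooth even function $\chi_0$ with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\chi(x)=\chi_0(x/A)$ and $u=\chi v$. By (15),
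$$
iu_t-Lu=H^{\rm loc}+H,\qquad H^{\rm loc}=-\chi\Big(R_0+i\sum m_je_j\Big),\qquad H=\chi E+2\chi'v'+\chi''v . \tag{20}
$$
By (15), (16), (18) and $\delta=A^{-2}$,
$$
\|\rho^{-1}H^{\rm loc}\|\lesssim|z|^2+\delta N,\qquad \|H\|\lesssim(\delta A+A^{-1})N\lesssim A^{-1}N . \tag{21}
$$
Since $\Pi(v)=0$, we also have
$$
|\Pi(u)|\lesssim\|\rho(v-u)\|\le e^{-\sigma A/2}\|\rho^{1/2}v\|\lesssim A^{-1}N .
$$
Finally $A\|u\|^2\le\delta$. Corollary 5 now gives (II).

### 6.3. Damping of the internal mode (III)

Consider the real-linear functional
$$
\beta(u)=\int(u_1g_2+iu_2g_1).
$$
Since $g$ is bounded, $|\beta(u)|\lesssim\|u\|_{L^1}$. The relations $\mathcal L_{2\lambda}g=0$ and $\Pi(g)=0$ give
$$
\beta(-iLu)=-2i\lambda\,\beta(u),\qquad \beta(e_j)=0 .
$$
The identities $4z_1^2=(z+\bar z)^2$, $4z_2^2=-(z-\bar z)^2$ and $4iz_1z_2=z^2-\bar z^2$ give
$$
\beta(iR_0)=i\Big(\frac\Gamma4z^2+\Gamma_1|z|^2+\Gamma_2\bar z^2\Big),
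$$
where $\Gamma$ is the constant of §3, and $\Gamma_1,\Gamma_2$ are constants whose values do not matter.

Multiply (20) by $-i$ and apply $\beta$. By (21), $\|H\|_{L^1}\lesssim A^{-1/2}N$. Removing $\chi$ from $H^{\rm loc}$ costs $O(e^{-\sigma A}N)$. Hence
$$
\Big(\frac d{dt}+2i\lambda\Big)\beta(u)=i\Big(\frac\Gamma4z^2+\Gamma_1|z|^2+\Gamma_2\bar z^2\Big)+O(A^{-1/2}N).
$$
Next, $\dot z+i\lambda z=O(|m|+\delta|z|)$, so (16) gives
$$
\frac d{dt}|z|^2=O(\delta N),\qquad \frac d{dt}\bar z^2=2i\lambda\bar z^2+O(\delta N).
$$
Therefore the function
$$
B=\beta(u)-\frac{\Gamma_1}{2\lambda}|z|^2-\frac{\Gamma_2}{4\lambda}\bar z^2
\qquad\text{satisfies}\qquad
\dot B+2i\lambda B=\frac{i\Gamma}4z^2+O(A^{-1/2}N).
$$
We have $|B|\lesssim A^{1/2}\|v\|_{L^2(\Omega)}+|z|^2$. Thus $|B|\lesssim1$ by (13), and $|B|\lesssim A^{3/2}N$ by (18). Since $\delta A^{3/2}=A^{-1/2}$, it follows that
$$
\frac d{dt}\big(\bar z^2B\big)=\frac{i\Gamma}4|z|^4+O(A^{-1/2}N^2),\qquad |\bar z^2B|\lesssim\delta^2 .
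$$
Integrate, and use $\Gamma\ne0$ from Proposition 3. This proves (III).

## 7. Proof of the theorem

Combining (I), (II) and (III) gives
$$
\int_0^TN^2\lesssim\delta+A^{-1/2}\int_0^TN^2 .
$$
The integrals are finite by (13), and $A^{-1/2}=\delta^{1/4}$. Fix $\delta$ small enough to absorb the last term; this determines $\delta_0$. Letting $T\to\infty$, we obtain
$$
\int_0^\infty N^2\,dt<\infty . \tag{22}
$$

**Local decay.** By (16) and (17), $\dot z$ is bounded and $v_t$ is bounded in $H^{-1}$. So the function $|z|^4+\|\rho v\|^2$ has bounded derivative. It is integrable by (22), and therefore tends to $0$. Since $v$ is bounded in $H^1$, it follows that $v(t)\to0$ uniformly on compact sets. By (16), also $m(t)\to0$.

**Convergence of the frequency.** In (17), the terms $v''$, $\dot\gamma v$ and $f(v)$ do not change the $L^2$ norm of $v$. Thus
$$
\frac d{dt}\|v\|^2=-2\langle iF,v\rangle=O(N^2),
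$$
and $\|v(t)\|^2$ converges by (22). Conservation of mass and the local decay give
$$
\|\psi(0)\|^2=\|\Phi+v\|^2=\|\varphi_{\omega(t)}\|^2+\|v(t)\|^2+o(1).
$$
So $\|\varphi_{\omega(t)}\|^2$ converges. The map $\omega\mapsto\|\varphi_\omega\|^2$ has derivative $2\mu>0$ at $\omega=1$, so it is strictly increasing on $[1-\delta,1+\delta]$ for small $\delta$. Hence $\omega(t)$ has a limit $\omega_\infty>0$.

Finally $\dot\gamma=\omega+m_2\to\omega_\infty$, and by (13),
$$
e^{-i\gamma(t)}\psi(t)=\Phi(\omega(t),z(t))+v(t)\to\varphi_{\omega_\infty}
$$
uniformly on compact sets. Undoing the scaling of §2 proves the theorem, with $\omega_+=\omega_0\,\omega_\infty$. ∎
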